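\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Per}{\mathrm{P}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Periodic cycles in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a cocompact action of a group on a contractible $2$-complex in which a freely acting element contributes to periodic cyclic homology. This cannot happen for trees. We also show that the analogue of Burghelea's conjecture fails for pro-groups of cohomological dimension at most two.
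\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is the description, by Caramello and Wentzlaff \cite{CW}, of Connes' cyclic topos as the classifying topos of a theory of oriented groupoids with cycles. If one forgets the orientation, a connected groupoid with cycles amounts to a group with a central element. Such pairs are the building blocks of the cyclic homology of group algebras. By a theorem of Burghelea \cite{Bu}, an element $g$ of infinite order in a group $G$ contributes to $HC_*(\Q G)$ the homology of $C_G(g)/\langle g\rangle$. On this summand the periodicity operator is the cap product with an Euler class.

Burghelea conjectured that these contributions disappear in the periodic theory when $G$ has a finite classifying space. This is known for groups of rational cohomological dimension at most two \cite{Eck}, for hyperbolic and arithmetic groups \cite{Ji}, and for many other classes (see \cite{Dr,EM}). Without a bound on the dimension there are counterexamples \cite{Bu,DH}. Engel and Marcinkowski \cite{EM} obtained one of type $F_\infty$ from Thompson's group $F$.

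The conjecture belongs to a wider pattern, the \emph{abstract Selberg principle}: when a group acts on a suitable contractible space, only elements with fixed points contribute to its periodic cyclic homology. Forms of the principle hold for trees \cite{JV} and for reductive $p$-adic groups acting on their buildings \cite{BB}. These spaces are both finite-dimensional and non-positively curved. Burghelea's conjecture predicts that, for free cocompact actions, curvature is not needed.

We show that finite dimension alone does not yield the Selberg principle, and that the principle fails in the first dimension where it could. The lifted Thompson group $\Tt$ acts cocompactly on a contractible $2$-complex, and its centre acts freely, yet every non-trivial central element contributes to periodic cyclic homology (Theorem \ref{thm:main}). The homology of $\Tt$ is due to Ghys and Sergiescu \cite{GS}; our contribution is the action. In fact such an action imposes no homological restriction at all (Theorem \ref{thm:universal}).

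One can also remove the stabilizers, at the price of passing to inverse sequences of groups. There is a pro-group of cohomological dimension at most two with a central element whose Euler class is not nilpotent (Theorem \ref{thm:tower}). So Eckmann's theorem in dimension two extends neither to actions with stabilizers nor to pro-groups.

We do not settle Burghelea's conjecture itself. In the first example the stabilizers have infinite cohomological dimension, and the second example is not a discrete group. Proposition \ref{prop:chains} describes what would be needed to turn the second construction into a finite-dimensional discrete group.

Section 2 fixes the notation and treats dimension one. Section 3 constructs the $2$-complex, and section 4 the pro-group.

\section{Groups with a cycle}

We first recall the invariant to be studied. Homology and cohomology have rational coefficients unless others are indicated.

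\begin{definition}
\begin{enumerate}[(a)]
\item A \emph{group with a cycle} is a pair $(\Gamma,z)$, where $z$ is a central element of infinite order in the group $\Gamma$. A \emph{morphism} is a homomorphism sending cycle to cycle. We put $\bar\Gamma=\Gamma/\langle z\rangle$.
\item The \emph{Euler class} $e\in H^2(\bar\Gamma;\Z)$ is the class of the central extension $\Gamma\to\bar\Gamma$. Its rational image is also written $e$.
\item For $i=0,1$, the \emph{periodic homology} of $(\Gamma,z)$ is
\[
\Per_i(\Gamma,z)=\varprojlim\Big(\cdots\xrightarrow{\cap e}H_{i+4}(\bar\Gamma)\xrightarrow{\cap e}H_{i+2}(\bar\Gamma)\xrightarrow{\cap e}H_i(\bar\Gamma)\Big).
\]
\item The cycle $z$ is \emph{periodic} if the projection $\Per_0(\Gamma,z)\to H_0(\bar\Gamma)=\Q$ is surjective.
\end{enumerate}
\end{definition}

A morphism pulls the Euler class back to the Euler class, so $\Per_*$ is a functor.

For $g\in G$ of infinite order, $\Per_*(C_G(g),g)$ is the component of the conjugacy class of $g$ in $\varprojlim_n HC_{*+2n}(\Q G)$, where the limit is taken along the periodicity operator \cite{Bu}. This limit is a quotient of $HP_*(\Q G)$. Following \cite{EM}, we say that $G$ \emph{satisfies the Burghelea conjecture} if all these components vanish.

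\begin{lemma}\label{lem:basic}
Let $(\Gamma,z)$ be a group with a cycle.
\begin{enumerate}[(a)]
\item If some homomorphism $\Gamma\to\Q$ is non-zero on $z$, then $\Per_*(\Gamma,z)=0$.
\item If $z$ is periodic, then $e^n\ne0$ in $H^{2n}(\bar\Gamma)$ for every $n$, and $z$ has finite order in the abelianization of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the exact sequence $H^1(\Gamma)\to H^1(\langle z\rangle)\to H^2(\bar\Gamma)$, the first map is onto and the image of the second is spanned by $e$. Hence $e=0$ rationally.

(b) Choose $(c_n)\in\Per_0(\Gamma,z)$ with $c_n\in H_{2n}(\bar\Gamma)$ and $c_0=1$. Then $\langle e^n,c_n\rangle=1$. The second assertion follows from (a).
\end{proof}

The Selberg principle in dimension one is the following standard fact.

\begin{proposition}\label{prop:tree}
Let $G$ act on a tree, and let $g\in G$ fix no point of it. Then $g$ has infinite order and $\Per_*(C_G(g),g)=0$.
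\end{proposition}

\begin{proof}
The element $g$ is a non-trivial translation of a unique line in the tree. Its centralizer preserves this line and its direction. Signed translation length is therefore a homomorphism $C_G(g)\to\Z$ which is non-zero on $g$, and Lemma \ref{lem:basic}(a) applies.
\end{proof}

\section{The dyadic complex}

We now show that Proposition \ref{prop:tree} is false for contractible complexes of dimension two. Let $\D=\Z[1/2]$.

\begin{definition}
\begin{enumerate}[(a)]
\item A \emph{dyadic map} is an increasing homeomorphism, of $\R$ or between compact intervals with endpoints in $\D$, which is piecewise of the form $x\mapsto 2^ax+b$ with $a\in\Z$ and $b\in\D$. Its break points are required to form a locally finite subset of $\D$.
\item Thompson's group $F$ is the group of dyadic maps $[0,1]\to[0,1]$.
\item The group $\Tt$ consists of the dyadic maps $\R\to\R$ commuting with $z\colon x\mapsto x+1$. Thompson's group $T$ is $\Tt/\langle z\rangle$.
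\end{enumerate}
\end{definition}

Dyadic maps are closed under composition and inversion. Call an interval \emph{standard} if it has the form $[k2^{-n},(k+1)2^{-n}]$ with $k\in\Z$ and $n\ge1$. Any two non-degenerate compact intervals with endpoints in $\D$ are related by a dyadic map: cut both into the same number of standard intervals and match these affinely.

\begin{remark}
Declare $g\in\Tt$ positive if $g(x)\ge x$ for all $x$. With $z$ as its cycle, $\Tt$ is then a one-object model of the theory $\mathbb{G}_C$ of partially oriented groupoids with cycles of \cite{CW}. The group $T$ acts on the point of the cyclic topos given by the cyclically ordered set $\D/\Z$.
\end{remark}

Write $LY$ for the free loop space of $Y$, with the circle acting by rotation of loops, and write $(-)_{hS^1}$ for the Borel construction. We use two published results about $T$.

\begin{enumerate}
\item (Brown \cite{Br}.) The group $T$ is of type $F_\infty$.
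\item (Ghys and Sergiescu \cite{GS}.) There is a map $BT\to(LS^3)_{hS^1}$ inducing an isomorphism on integral homology. It pulls the Euler class of the circle action back to the Euler class $e$ of $(\Tt,z)$. Moreover
\[
H^*(T;\Q)\cong\Q[\alpha,e]/(\alpha e),\qquad \deg\alpha=2 .
\]
\end{enumerate}

The complex we need is made of parametrized arcs. The parametrization matters: an interval has no $\Tt$-equivariant choice of midpoint, but a parametrized interval does. The idea of relating Thompson's groups to the dunce hat in this way is familiar from the directed $2$-complexes of Guba and Sapir \cite{GuS}.

\begin{definition}
\begin{enumerate}[(a)]
\item An \emph{arc} is a dyadic map $\iota$ from $[0,1]$ onto an interval of $\R$ whose \emph{length} $|\iota|=\iota(1)-\iota(0)$ is less than $1$. It is \emph{standard} if it is affine and its image is a standard interval.
\item The \emph{halves} of $\iota$ are the arcs $\iota_0(t)=\iota(t/2)$ and $\iota_1(t)=\iota((t+1)/2)$. Thus $|\iota|=|\iota_0|+|\iota_1|$.
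\item The \emph{dyadic complex} $X$ is the $2$-dimensional CW complex with
\begin{enumerate}[(i)]
\item one vertex for each element of $\D$;
\item one edge from $\iota(0)$ to $\iota(1)$ for each arc $\iota$;
\item one triangle $\Delta_\iota$ for each arc $\iota$, whose \emph{long side} is the edge $\iota$ and whose \emph{short sides} are the consecutive edges $\iota_0$ and $\iota_1$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:halving}
For each arc $\iota$ there is an $m$ such that the $2^m$ arcs obtained by halving it $m$ times are all standard.
\end{lemma}

\begin{proof}
These arcs are $t\mapsto\iota((t+j)2^{-m})$ for $0\le j<2^m$. Choose $m$ so large that all break points of $\iota$ lie in $2^{-m}\Z$, and that $b\in2^{a-m}\Z$ for each of the finitely many pieces $2^ax+b$ of $\iota$. Each of the arcs then has the form $t\mapsto2^{a-m}(t+k)$ with $k\in\Z$. Its length is less than $1$, so it is standard.
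\end{proof}

\begin{lemma}\label{lem:contractible}
The complex $X$ is contractible.
\end{lemma}

\begin{proof}
For $n\ge1$, let $A_n$ be the smallest set of arcs which contains the standard arcs of length $2^{-n}$, and contains an arc whenever it contains both its halves. The endpoints of an arc of $A_n$ lie in $2^{-n}\Z$. The arcs of $A_n$ of length $2^{-n}$ are exactly the standard ones, and every longer arc of $A_n$ has both halves in $A_n$.

For $1\le m<2^n$, we can therefore define a subcomplex $X_{n,m}$ consisting of
\begin{itemize}
\item the vertices in $2^{-n}\Z$;
\item the edges $\iota\in A_n$ with $|\iota|\le m2^{-n}$;
\item the triangles $\Delta_\iota$ with $\iota\in A_n$ and $2^{-n}<|\iota|\le m2^{-n}$.
\end{itemize}
The complex $X_{n,1}$ is a line.

For $m\ge2$, we obtain $X_{n,m}$ from $X_{n,m-1}$ by adding the edge $\iota$ and the triangle $\Delta_\iota$ for each $\iota\in A_n$ of length $m2^{-n}$. The short sides of $\Delta_\iota$ lie in $X_{n,m-1}$. Its long side lies in no other triangle of $X_{n,m}$, since a triangle having $\iota$ as a short side belongs to a strictly longer arc. Pushing each new triangle from its long side onto its short sides is thus a deformation retraction of $X_{n,m}$ onto $X_{n,m-1}$. It follows that $X_n=X_{n,2^n-1}$ is contractible.

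The halves of a standard arc are standard, so $A_n\subseteq A_{n+1}$. Hence $X_n\subseteq X_{n+1}$, and $X_{n+1}$ contains $\Delta_\iota$ for every $\iota\in A_n$. By Lemma \ref{lem:halving}, every arc lies in some $A_n$. So $X$ is the increasing union of the contractible subcomplexes $X_n$, and is contractible.
\end{proof}Let $g\in\Tt$ and let $\iota$ be an arc. From $\iota(1)<\iota(0)+1$ we get $g\iota(1)<g\iota(0)+1$, so $g\circ\iota$ is an arc. Its halves are $g\circ\iota_0$ and $g\circ\iota_1$. Thus $\Tt$ acts on $X$, respecting the order of the vertices of each cell. In particular, the stabilizer of a point is the stabilizer of the open cell containing it.

\begin{lemma}\label{lem:action}
The group $\Tt$ acts transitively on the vertices, on the edges and on the triangles of $X$. Every stabilizer is isomorphic to $F$ and meets $\langle z\rangle$ trivially.
\end{lemma}

\begin{proof}
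The translations by elements of $\D$ are transitive on the vertices. Restriction to $[0,1]$ identifies the stabilizer of $0$ with $F$.

Given arcs $\iota$ and $\kappa$, choose a dyadic map
\[
h\colon[\iota(1),\iota(0)+1]\longrightarrow[\kappa(1),\kappa(0)+1].
\]
Both intervals are non-degenerate because arcs have length less than $1$. The maps $\kappa\circ\iota^{-1}$ and $h$ combine to a dyadic map $[\iota(0),\iota(0)+1]\to[\kappa(0),\kappa(0)+1]$. This extends uniquely to an element $g\in\Tt$, and $g\circ\iota=\kappa$. This proves transitivity on edges and on triangles.

Every $g$ with $g\circ\iota=\kappa$ arises from exactly one $h$. So the stabilizer of the edge $\iota$, and of the triangle $\Delta_\iota$, is the group of dyadic self-maps of $[\iota(1),\iota(0)+1]$, which is isomorphic to $F$. Finally, every stabilizer fixes a real number, and no $z^m$ with $m\ne0$ does.
\end{proof}

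\begin{lemma}\label{lem:F}
The group $F$ satisfies the Burghelea conjecture.
\end{lemma}

\begin{proof}
Let $1\ne g\in F$, and let $a$ be the infimum of the points moved by $g$. Then $g$ fixes $a$, and its slope to the right of $a$ is not $1$. The centralizer of $g$ preserves the set of points moved by $g$, so it fixes $a$. Hence $h\mapsto\log_2h'(a^+)$ is a homomorphism $C_F(g)\to\Z$ which is non-zero on $g$. Apply Lemma \ref{lem:basic}(a).
\end{proof}

\begin{theorem}\label{thm:main}
The group $\Tt$ is torsion-free and of type $F_\infty$. It acts on a contractible $2$-dimensional CW complex with the following properties:
\begin{enumerate}[(i)]
\item the quotient is the dunce hat, with one cell in each dimension;
\item every stabilizer satisfies the Burghelea conjecture;
\item the central subgroup $\langle z\rangle$ acts freely;
\item for every $m\ne0$, the cycle $z^m$ is periodic, with $\Per_0(\Tt,z^m)\cong\Q$ and $\Per_1(\Tt,z^m)=0$.
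\end{enumerate}
In particular, the elements of $\Tt$ without fixed points contribute a summand of infinite dimension to $HP_0(\Q\Tt)$. No action of a group on a contractible complex of smaller dimension has a non-zero contribution of this kind.
\end{theorem}

\begin{proof}
A group of increasing homeomorphisms of $\R$ is torsion-free, and an extension of a group of type $F_\infty$ by $\Z$ is of type $F_\infty$. The complex is $X$, which is contractible by Lemma \ref{lem:contractible}. Properties (i)--(iii) follow from Lemmas \ref{lem:action} and \ref{lem:F}.

By the theorem of Ghys and Sergiescu, $T$ has no rational homology in odd degrees, and $H^{2n}(T)$ has the basis $\alpha^n,e^n$ for $n\ge1$. Let $a_n,c_n$ be the dual basis of $H_{2n}(T)$, and let $c_0=1$. Since $\alpha e=0$, we have
\[
a_n\cap e=0,\qquad c_n\cap e=c_{n-1}\qquad(n\ge1).
\]
So $\Per_0(\Tt,z)$ is the line spanned by $(c_n)_{n\ge0}$. This proves (iv) for $m=1$.

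For general $m$, the surjection $\Tt/\langle z^m\rangle\to T$ has finite kernel, so it is an isomorphism on rational homology. It pulls $e$ back to $m$ times the Euler class of $(\Tt,z^m)$. Thus (iv) holds for all $m\ne0$. The last assertion is Proposition \ref{prop:tree}.
\end{proof}

The same complex serves for every other value of the periodic homology. Recall that a space or a group is \emph{acyclic} if it has the integral homology of a point, and that a map is acyclic if its homotopy fibres are. Acyclic maps induce isomorphisms on homology, and are stable under composition and homotopy pullback. By the theorem of Kan and Thurston \cite{KT}, every connected space is the target of an acyclic map from the classifying space of a discrete group.

\begin{theorem}\label{thm:universal}
For every group with a cycle $(\Gamma,w)$ there is a surjective morphism $(\Gamma',w')\to(\Gamma,w)$ with acyclic kernel, such that $\Gamma'$ acts on the contractible $2$-complex $X$ and $\langle w'\rangle$ acts freely. In particular $\Per_*(\Gamma',w')\cong\Per_*(\Gamma,w)$.
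\end{theorem}

\begin{proof}
Put $W=(LS^3)_{hS^1}$. This space is simply connected, so the homology equivalence $BT\to W$ is acyclic. A constant loop is fixed by the circle, and so gives a section $s$ of $W\to\CP$.

Compose the map $B\bar\Gamma\to\CP$ classifying the Euler class of $(\Gamma,w)$ with $s$, and form the homotopy pullback
\[
V=B\bar\Gamma\times_W^hBT .
\]
The projection $V\to B\bar\Gamma$ is acyclic, so $V$ is connected. The Euler classes of $(\Gamma,w)$ and of $(\Tt,z)$ are pulled back from the same class on $W$. They therefore have the same image in $H^2(V;\Z)$.

Choose an acyclic map $BN\to V$ with $N$ discrete. The composite $BN\to B\bar\Gamma$ is an acyclic map between aspherical spaces, so it is induced by a surjection $N\to\bar\Gamma$ with acyclic kernel. We also have a homomorphism $N\to T$, and the two Euler classes agree in $H^2(N;\Z)$. This gives an isomorphism of central extensions of $N$ by $\Z$,
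\[
\Gamma':=N\times_{\bar\Gamma}\Gamma\;\cong\;N\times_T\Tt .
\]
Put $w'=(1,w)$. The projection $\Gamma'\to\Gamma$ is a surjective morphism with the same kernel as $N\to\bar\Gamma$. The projection $\Gamma'\to\Tt$ sends $w'$ to $z$ and defines the required action. Since $N\to\bar\Gamma$ is an isomorphism on homology and respects the Euler classes, it induces an isomorphism on $\Per_*$.
\end{proof}

\section{The tower of loop groups}

In this section we replace actions with stabilizers by homomorphisms which annihilate all homology above degree two.

\begin{definition}
A morphism $f\colon(G,w)\to(\Gamma,z)$ is \emph{thin} if there are pointed connected $2$-complexes $K$ and $Y$, with fundamental groups $G$ and $\Gamma$, and a pointed map
\[
H\colon K\times S^1\longrightarrow Y
\]
inducing $(g,n)\mapsto f(g)z^n$ on fundamental groups.
\end{definition}

The next lemma adapts Gottlieb's observation \cite{Go} that the track of a cyclic homotopy acts trivially on homotopy groups.

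\begin{lemma}\label{lem:thin}
If $f\colon(G,w)\to(\Gamma,z)$ is thin, then the maps
\[
H_n(G;M)\to H_n(\Gamma;M)\quad\text{and}\quad H^n(\Gamma;M)\to H^n(G;M)
\]
are zero for every $n\ge3$ and every $\Z\Gamma$-module $M$.
\end{lemma}

\begin{proof}
Let $\phi\colon K\to Y$ be the restriction of $H$ to $K\times\{*\}$. We may assume that it is cellular. The subgroup $\pi_1S^1$ acts trivially on $\pi_2(K\times S^1)=\pi_2K$. Therefore $z$ fixes every element of $\phi_*(\pi_2K)$.

Now $\pi_2Y=H_2(\widetilde Y;\Z)$ is a submodule of the free $\Z\Gamma$-module $C_2(\widetilde Y)$. An element of infinite order fixes no non-zero vector in a free module, because the support of such a vector would be a finite union of infinite orbits. So $\phi_*$ vanishes on $\pi_2K$, which is the group of $2$-cycles of $\widetilde K$.

Extend $C_*(\widetilde K)$ and $C_*(\widetilde Y)$, in degrees at least $3$, to free resolutions of $\Z$ over $\Z G$ and $\Z\Gamma$. Since the chain map induced by $\phi$ kills the $2$-cycles, it extends by zero to a chain map between these resolutions. This chain map computes the maps induced by $f$, and it vanishes in degrees at least $3$.
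\end{proof}

Thin morphisms are supplied by free loop spaces.

\begin{definition}
Let $(\Gamma,z)$ be a group with a cycle. Choose a pointed connected $2$-complex $Y$ with $\pi_1Y=\Gamma$, and a based loop $\gamma$ representing $z$. Let $L_zY$ be the path component of $\gamma$ in $LY$. We put
\[
\Gamma^\sharp=\pi_1(L_zY,\gamma),
\]
and denote by $z^\sharp\in\Gamma^\sharp$ the class of the orbit of $\gamma$ under the circle action. Evaluation at the base point of $S^1$ induces a homomorphism $p\colon\Gamma^\sharp\to\Gamma$.
\end{definition}

\begin{lemma}\label{lem:sharp}
The pair $(\Gamma^\sharp,z^\sharp)$ is a group with a cycle, and $p$ is a thin surjective morphism with abelian kernel.
\end{lemma}

\begin{proof}
The action map $L_zY\times S^1\to L_zY$ shows that $z^\sharp$ is central. Evaluation takes the orbit of $\gamma$ to the loop $\gamma$. Hence $p(z^\sharp)=z$, and $z^\sharp$ has infinite order.

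The evaluation fibration $\Omega Y\to LY\to Y$ gives an exact sequence $\pi_2Y\to\Gamma^\sharp\to\Gamma$. In it, the image of $p$ is the centralizer of $z$, which is $\Gamma$. So $p$ is onto and its kernel is abelian.

Let $K$ be a pointed connected $2$-complex with fundamental group $\Gamma^\sharp$. The identity of $\Gamma^\sharp$ is induced by a pointed map $K\to L_zY$. The adjoint map $K\times S^1\to Y$ shows that $p$ is thin.
\end{proof}

Although $p$ annihilates homology above degree two, it loses no periodic homology. This rests on two results of Goodwillie \cite[Chapters IV and V]{Gw}.

\begin{enumerate}
\item For a pointed connected space $Y$, let $A_Y$ be the rational chain algebra of its loop group. There is a natural isomorphism $HC_*(A_Y)\cong H_*((LY)_{hS^1})$, under which the periodicity operator is the cap product with the Euler class.
\item If a map of non-negatively graded chain algebras over $\Q$ is bijective on $H_0$ and surjective on $H_1$, then it induces an isomorphism on $HP_*$.
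\end{enumerate}

\begin{lemma}\label{lem:onto}
The map $p_*\colon\Per_*(\Gamma^\sharp,z^\sharp)\to\Per_*(\Gamma,z)$ is surjective.
\end{lemma}

\begin{proof}
For a space $E$ with a circle action, put $\Per_i(E)=\varprojlim_nH_{i+2n}(E_{hS^1})$, the limit being taken along the cap product with the Euler class.

The map $Y\to B\Gamma$ induces a map $A_Y\to A_{B\Gamma}\simeq\Q\Gamma$ to which the second result applies. The natural map $HP_*\to\varprojlim_nHC_{*+2n}$ is always onto. By the first result, $\Per_*(LY)\to\Per_*(LB\Gamma)$ is therefore onto. The path components of both loop spaces are indexed by the conjugacy classes of $\Gamma$, so we may split off the component of $z$. We conclude that
\[
\Per_*(L_zY)\longrightarrow\Per_*(L_zB\Gamma)
\]
is onto.

Evaluation $L_zB\Gamma\to B\Gamma$ is a weak equivalence, and the orbits of the circle represent $z$. As $z$ has infinite order, $(L_zB\Gamma)_{hS^1}$ is a model for $B\bar\Gamma$, and the Euler class of the action is $e$. Thus $\Per_*(L_zB\Gamma)=\Per_*(\Gamma,z)$.

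The fundamental group of $(L_zY)_{hS^1}$ is $\Gamma^\sharp/\langle z^\sharp\rangle$. Its map to the aspherical space $B\bar\Gamma$ therefore factors, up to homotopy, as
\[
(L_zY)_{hS^1}\longrightarrow B(\Gamma^\sharp/\langle z^\sharp\rangle)\longrightarrow B\bar\Gamma ,
\]
where the second map is induced by $p$. The Euler classes on the first two spaces are both pulled back from $e$. So the surjection above factors through $p_*$.
\end{proof}

An inverse sequence of groups $\Gamma_\bullet$ has \emph{cohomological dimension at most $d$} if
\[
\varinjlim_{j\ge k}H^n(\Gamma_j;M)=0
\]
for every $k$, every $\Z\Gamma_k$-module $M$ and every $n>d$. For a constant sequence this is the usual notion.

\begin{theorem}\label{thm:tower}
For every group with a cycle $(\Gamma_0,z_0)$ there is a sequence of surjective thin morphisms with abelian kernels
\[
\cdots\longrightarrow(\Gamma_2,z_2)\longrightarrow(\Gamma_1,z_1)\longrightarrow(\Gamma_0,z_0)
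\]
such that
\begin{enumerate}[(i)]
\item the pro-group $\Gamma_\bullet$ has cohomological dimension at most $2$;
\item the map $\varprojlim_k\Per_*(\Gamma_k,z_k)\to\Per_*(\Gamma_0,z_0)$ is surjective.
\end{enumerate}
If $(\Gamma_0,z_0)=(\Tt,z)$, then every $z_k$ is periodic, and no power of the Euler class vanishes in $\varinjlim_kH^*(\bar\Gamma_k;\Q)$.
\end{theorem}

\begin{proof}
Set $(\Gamma_{k+1},z_{k+1})=(\Gamma_k^\sharp,z_k^\sharp)$. Lemmas \ref{lem:sharp} and \ref{lem:thin} give the stated properties of the morphisms, and (i). By Lemma \ref{lem:onto}, an element of $\Per_*(\Gamma_0,z_0)$ can be lifted successively through the tower, which gives (ii).

Lifting does not change the component in degree zero. So if $z_0$ is periodic, as it is for $\Tt$ by Theorem \ref{thm:main}, then every $z_k$ is periodic. By Lemma \ref{lem:basic}(b), $e^n$ is then non-zero at every stage, and hence in the colimit.
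\end{proof}

A discrete example of finite dimension would follow from a sequence running in the opposite direction. Call a sequence of thin morphisms
\[
(G_0,w_0)\longrightarrow(G_1,w_1)\longrightarrow\cdots
\]
a \emph{null chain} if all the $G_j$ are finitely presented and $w_0$ has finite order in the abelianization of $G_0$.

\begin{proposition}\label{prop:chains}
\begin{enumerate}[(a)]
\item There are null chains of every finite length.
\item The colimit of an infinite null chain would be a countable group of homological dimension at most $2$ with a periodic cycle.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take the tower of Theorem \ref{thm:tower} over $(\Tt,z)$, and fix $k$. By Lemma \ref{lem:basic}(b), there is a relation $z_k^m=[a_1,b_1]\cdots[a_r,b_r]$ in $\Gamma_k$ with $m\ge1$. Let $G_0$ be generated by symbols $a_i,b_i$ and a central element $w_0$, subject to the corresponding relation. It has a morphism to $(\Gamma_k,z_k)$, which also shows that $w_0$ has infinite order.

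Suppose that $(G_j,w_j)$ is finitely presented and has a morphism to $\Gamma_{i+1}=\Gamma_i^\sharp$. Let $Y$ be the $2$-complex used to define $\Gamma_i^\sharp$, and let $K$ be a finite presentation complex of $G_j$. The morphism is induced by a pointed map $K\to L_{z_i}Y$. Its adjoint $H\colon K\times S^1\to Y$ has image in a finite connected subcomplex $Y'$.

Attach finitely many $2$-cells to $Y'$ so that $H_*(1,1)$, the class of the loop $H|_{\{*\}\times S^1}$, becomes central and equal to $H_*(w_j,0)$. Call the resulting fundamental group $G_{j+1}$, and call this central element $w_{j+1}$. The added relations hold in $\Gamma_i$. So $G_{j+1}$ maps to $\Gamma_i$ with $w_{j+1}\mapsto z_i$, and $w_{j+1}$ has infinite order. The map $H$ makes $(G_j,w_j)\to(G_{j+1},w_{j+1})$ a thin morphism. Repeating this step $k$ times gives a null chain of length $k$.

(b) Let $(G,w)$ be the colimit. Homology commutes with filtered colimits, so Lemma \ref{lem:thin} gives $H_n(G;M)=0$ for all $n\ge3$ and all $\Z G$-modules $M$. Consider the Gysin sequence
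\[
H_{n+2}(\bar G)\xrightarrow{\cap e}H_n(\bar G)\longrightarrow H_{n+1}(G).
\]
For $n\ge2$ the last group vanishes. For $n=0$ the last map sends $1$ to the class of $w$, which is zero. Hence all the transition maps defining $\Per_0(G,w)$ are onto, and $w$ is periodic.
\end{proof}

\begin{remark}
In part (a) the group $G_0$ depends on the length of the chain, so the argument does not produce an infinite null chain. We do not know whether one exists.
\end{remark}

\end{document}
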